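\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\begin{document}
\title{OPTIMAL ACOUSTIC MEASUREMENTS:\\ A SHORT PROOF OF CONVERGENCE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A wave is sent toward a hidden object, and its echo is recorded, reversed in
time, and sent back. What remains after many repetitions? Cheney, Isaacson,
and Lassas showed that, within a frequency band, the normalized iterates tend
to a finite sum of time-harmonic waves at the frequencies of strongest
reflection. Their proof follows each eigenvalue and eigenprojection of the
time-reversal operator as the frequency varies.

We give a short proof that uses no perturbation theory of eigenvalues. The best
frequencies are the poles of a single inverse operator, and one change of
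variables expresses the limit through its leading Laurent coefficients.
Multiple, crossing, and degenerate maxima need no separate treatment.
\end{abstract}

\section{Introduction}

Why does repeated time reversal select a frequency? At a fixed wavenumber $k$,
two reversals multiply the wave by a nonnegative compact operator $a(k)$, so
the experiment is the power method. A pulse, however, contains a continuum of
wavenumbers. To find its fate we must evaluate integrals of $a(k)^n$ over $k$
for large $n$.

The fixed-frequency iteration was analyzed in \cite{PF} and \cite{PTF}. The
time-dependent problem was solved by Cheney, Isaacson, and Lassas
\cite[Theorem 2 and Corollary 1]{CIL}. An electromagnetic version appears in
\cite{CK}, and the result is applied to point scatterers in \cite{KCM}.

The proof in \cite{CIL} starts from the piecewise analyticity of the
eigenvalues and eigenprojections of $a(k)$. It then estimates a model integral
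by a recursion, treats the eigenvalues one at a time, bounds the tail of the
eigenfunction expansion, and compares the rates of decay. One can shorten it by
quoting Laplace's method for each eigenvalue, but it then still rests on
Rellich's theorem on analytic eigenvalues and eigenprojections \cite{K}.

In this paper we work instead with the operator
\[
R(k)=\bigl(1-a(k)/M\bigr)^{-1},\qquad M=\max_k\|a(k)\| .
\]
Up to an error $1/n$, the power $(a/M)^n$ is a fixed continuous function of
$R/n$. Near a pole of $R$, the operator $R/n$ converges after a rescaling of
$k$. Dominated convergence then finishes the proof. Apart from the spectral
theorem and the min-max principle, we quote only the analytic Fredholm theorem,
which \cite{CIL} also uses. We also obtain the required properties of the
scattering operator from a factorization and an energy identity, without
estimates of evanescent waves or a theorem excluding real exceptional points.

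The ingredients are classical. The rescaling is Laplace's; see \cite{Hw} for
the concentration of scalar measures at maxima, and \cite{Ha} for a different
operator version, in which the phase is scalar. Comparing $a^n$ with
$e^{-n(1-a)}$ and passing to the limit through inverses is the method of
Chernoff's product formula \cite{Ch}, in the self-adjoint form described in
\cite{Z}. The factorization and the energy identity are standard in scattering
theory. Our contribution is to combine these with the Laurent expansion of $R$.

Section 2 sets up the problem, Section 3 works an example, and Section 4
describes the iteration and its limit. Section 5 lists some open questions. The
proofs are in the appendices: Appendix A treats the scattering operator,
Appendix B proves convergence, and Appendix C states the standard results we
use. Theorem 2 and Corollary 1 are numbered as in \cite{CIL}.

\section{Basic Concepts}

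\subsection{The Medium}

The field satisfies $(\nabla^2-c^{-2}(x)\partial_t^2)U=0$. The sound speed $c$
is bounded above and away from zero, and it equals $c_0$ outside a bounded open
subset $\Omega$ of $\{x_3\le -h<0\}$. Thus $V=1-c_0^2/c^2$ is real and bounded,
and vanishes outside $\Omega$. Measurements are made on the plane $x_3=0$.

\subsection{Waves and Their Energy Flux}

Let $D=\{\eta'\in\mathbb R^2:|\eta'|<1\}$, $\eta_3=(1-|\eta'|^2)^{1/2}$, and
$\eta^\pm=(\eta',\pm\eta_3)$. Put $H=L^2(D,\eta_3\,d^2\eta')$, with inner
product $(\cdot,\cdot)$ linear in the first argument. The upgoing $(+)$ or
downgoing $(-)$ wave with \emph{amplitude} $u(k)\in H$ is
\begin{equation}\label{wave}
U(t,x)=\int\!\!\int_D u(k,\eta')\,e^{ik(\eta^\pm\cdot x-c_0t)}\,
 k^2\,d^2\eta'\,c_0\,dk .
\end{equation}
We identify a wave with its values on $x_3=0$. The energy flux through this
plane defines the inner product
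\begin{equation}\label{flux}
(U,\Phi)_W=\int (u(k),\phi(k))\,w(k)\,dk,\qquad w(k)=(2\pi)^3c_0^2k^4,
\end{equation}
where $\phi$ is the amplitude of $\Phi$. Evanescent components are omitted
because the iteration of \cite{CIL} projects them out. Our $S$ below is the
operator called $PSP$ there.

\subsection{The Scattering Operator}

Define $E_\pm(k):H\to L^2(\Omega)$ and $G(k):L^2(\Omega)\to L^2(\Omega)$ by
\[
E_\pm f(x)=\int_D e^{ik\eta^\pm\cdot x}f(\eta')\,d^2\eta',\qquad
G\rho(x)=\int_\Omega\frac{e^{ik|x-y|}}{4\pi|x-y|}\,\rho(y)\,dy .
\]
For real $k$ we have
$E_\pm^*\rho(\eta')=\eta_3^{-1}\int_\Omega e^{-ik\eta^\pm\cdot y}\rho(y)\,dy$.

The incident field $k^2E_-f$ produces the total field $v$ given by the
Lippmann--Schwinger equation $v+k^2GVv=k^2E_-f$. For $x_3>y_3$, the propagating
part of the plane-wave expansion of the kernel of $G$ is
\[
\frac{i}{8\pi^2k}\int_D\eta_3^{-1}e^{ik\eta^+\cdot(x-y)}\,k^2\,d^2\eta' .
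\]
The scattered field $-k^2GVv$ therefore has upgoing amplitude $S(k)f$, where
\begin{equation}\label{S}
S(k)=-i\gamma\,E_+^*\,V(1+k^2GV)^{-1}E_-,\qquad \gamma=\frac{k^3}{8\pi^2}.
\end{equation}
This is the operator of \cite[Section A.1]{CIL}, up to a constant that depends
on the Fourier normalization and cancels from the normalized iterates. We write
$\mathcal S$ for the operator on waves that multiplies amplitudes by $S(k)$,
and we put $a(k)=S(k)^*S(k)$.

\section{Example: A Two-Channel Case}

For $|k|\le 1/2$, let
\[
a(k)=1-\begin{pmatrix}k^2&k^3\\ k^3&2k^4\end{pmatrix},
\qquad\text{so that}\qquad
R(k)=\begin{pmatrix}2k^{-2}&-k^{-3}\\ -k^{-3}&k^{-4}\end{pmatrix}.
\]
Both eigenvalues of $a$ reach the maximum $M=1$ at $k=0$, but we do not need to
compute them. The pole of $R$ has order $4$ and leading coefficient
$\operatorname{diag}(0,1)$. Theorem \ref{main} then gives
\[
n^{1/4}\int_{-1/2}^{1/2}a(k)^n\,dk\longrightarrow
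2\,\Gamma(5/4)\operatorname{diag}(0,1).
\]
The order of the pole fixes the rate, and the leading coefficient selects the
channel that survives.

\section{The Adaptive Method and Its Limit}

Let $TU(t,x')=U(-t,x')$. Starting from a downgoing wave $U_0$, the method of
\cite{CIL} for a scatterer in free space proceeds as follows.

\medskip
1. Transmit the current wave, record the echo, and reverse it in time.

2. Do the same with the result.

3. Normalize against a fixed test wave $\Psi$, and return to Step 1.
\medskip

\noindent The $n$th iterate is
\begin{equation}\label{Un}
U_n=\frac{\mathcal A^nU_0}{(\mathcal A^nU_0,\Psi)_W},\qquad
\mathcal A=T\mathcal ST\mathcal S .
\end{equation}
Appendix A shows that $\mathcal A$ multiplies amplitudes by $a(k)$. Appendix B
shows that, against test waves in a band $|k|\le B$, the $U_n$ converge to a
finite sum of time-harmonic waves. Their wavenumbers are points of the band at
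which $\|S(k)\|$ is greatest. By (\ref{recip}) below, these points come in
pairs $\pm k$. When there is only one pair, the limit has a single frequency.

\section{Conclusions and Open Questions}

The frequencies selected by time reversal, their relative strengths, and their
spatial patterns can all be read from the poles of $R$. Analyticity enters the
proof only to show that there are finitely many best frequencies and that the
limits (\ref{C}) exist. Any norm-continuous family of nonnegative compact
operators with these two properties, and with the limits not all zero, obeys
the same formula.

As in \cite{CIL}, we exclude initial waves for which the denominator of the
limit vanishes. Which terms of the Laurent expansion govern that case? We have
also not considered a finite recording time, which couples different
frequencies.

\appendix
\section{Appendix: Properties of $S$}

\begin{theorem}\label{prop}
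The function $S(k)$ extends analytically, with compact values, to a complex
neighborhood of the real axis. It satisfies $S(0)=0$ and $\|S(k)\|\le1$ for
real $k$. The adjoint of $\mathcal S$ for the inner product (\ref{flux}) is
$T\mathcal ST$.
\end{theorem}

Proof. The set $\Omega$ is bounded, $\int_D\eta_3^{-1}d^2\eta'=2\pi$, and
$|x-y|^{-2}$ is integrable on $\Omega\times\Omega$. Hence $E_-(k)$,
$E_+(\bar k)^*$, and $G(k)$ are entire functions with Hilbert--Schmidt values.
The operator $1+k^2GV$ is invertible at $k=0$. By (C1) of Appendix C, formula
(\ref{S}) therefore defines a meromorphic function with compact values, and
$S(0)=0$.

Let $k$ be real and outside the discrete set on which $1+k^2GV$ is not
invertible. The measure $d^2\eta'/\eta_3$ is surface measure on either
hemisphere, so the formula
$\int_{S^2}e^{ik\eta\cdot x}d\eta=4\pi\sin(k|x|)/(k|x|)$ gives
\[
k^2\,\frac{G-G^*}{2i}=\frac{\gamma}{2}\,(E_+E_+^*+E_-E_-^*).
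\]
Given $f\in H$, solve $v+k^2GVv=E_-f$ and put $f_\pm=\gamma E_\pm^*Vv$. Take
the inner product of this equation with $\gamma Vv$. Since $(v,Vv)$ is real,
the imaginary part reads
\[
\tfrac12\bigl(\|f_+\|^2+\|f_-\|^2\bigr)=\operatorname{Im}(f,f_-)
\le\tfrac12\bigl(\|f\|^2+\|f_-\|^2\bigr).
\]
Thus $\|Sf\|=\|f_+\|\le\|f\|$, and so $S$ has no real pole.

Finally, let $Jf(\eta')=f(-\eta')$. By (\ref{wave}), $T$ replaces the amplitude
$u(k)$ by $Ju(-k)$, so $T\mathcal ST$ multiplies amplitudes by $JS(-k)J$. For
real $k$ we have $E_\pm(-k)J=E_\mp(k)$ and $G(-k)=G(k)^*$. Therefore
\begin{equation}\label{recip}
JS(-k)J=i\gamma\,E_-^*V(1+k^2G^*V)^{-1}E_+=S(k)^*,
\end{equation}
where the last step uses $V(1+k^2G^*V)^{-1}=(1+k^2VG^*)^{-1}V$. This holds off
a discrete set, and hence $JS(-k)J=S(k)^*$ for all real $k$ by continuity. QED

\section{Appendix: Convergence of the Iteration}

We begin with a classical inequality.

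\begin{lemma}\label{exp}
If $0\le\lambda\le1$ and $n\ge1$, then $0\le e^{-n(1-\lambda)}-\lambda^n\le1/n$.
\end{lemma}

Proof. Put $y=1-\lambda$. From $1+y\le e^y$ and $1-y\le e^{-y}$ we get
$1-ny^2\le(1-y^2)^n\le e^{ny}\lambda^n\le1$. The difference thus lies between
$0$ and $ny^2e^{-ny}$, which is at most $1/n$ because $z^2e^{-z}\le1$ for
$z\ge0$. QED

\medskip
In what follows $I=[-B,B]$, and limits and continuity in $k$ are relative to
$I$. For a nonnegative compact operator $a(k)$, we denote by
$\lambda_0(k)\ge\lambda_1(k)\ge\cdots$ its eigenvalues, repeated according to
multiplicity, and by $P_l(k)$ corresponding mutually orthogonal rank-one
projections. In particular $\lambda_0(k)=\|a(k)\|$.

\begin{theorem}\label{main}
Let $a(k)$ be compact operators on a Hilbert space $H$ that depend analytically
on $k$ near $I$ and are self-adjoint and nonnegative for $k\in I$. Suppose that
$\lambda_0$ is not constant on $I$, and let $M$ be its maximum there.

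{\rm(i)} The maximum is attained at finitely many points $k_j$. There is an
integer $p\ge1$ for which the norm limits
\[
Q_j=\lim_{k\to k_j}|k-k_j|\,\bigl(1-a(k)/M\bigr)^{-1/p}
\]
exist and are not all zero. The range of $Q_j$ lies in $\ker(M-a(k_j))$.

{\rm(ii)} Let $w$ be a continuous function on $I$. Let $u,\phi:I\to H$ be
measurable and continuous at each $k_j$, with $\|u\|\,\|\phi\|\,w$ integrable.
Put $\sigma_j=2$ if $|k_j|<B$, and $\sigma_j=1$ otherwise. Then
\begin{equation}\label{asym}
\lim_{n\to\infty}\frac{n^{1/p}}{M^n}\int_I(a^nu,\phi)\,w\,dk
=\Gamma(1+1/p)\sum_j\sigma_jw(k_j)\,(Q_ju(k_j),\phi(k_j)).
\end{equation}
Consequently, if $\psi$ satisfies the same conditions as $\phi$, then
\begin{equation}\label{ratio}
\lim_{n\to\infty}\frac{\int_I(a^nu,\phi)\,w\,dk}{\int_I(a^nu,\psi)\,w\,dk}
=\frac{\sum_j\sigma_jw(k_j)\,(Q_ju(k_j),\phi(k_j))}
      {\sum_j\sigma_jw(k_j)\,(Q_ju(k_j),\psi(k_j))}
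\end{equation}
whenever the denominator on the right is nonzero.

{\rm(iii)} The limits
$\beta_{lj}=\lim_{k\to k_j}|k-k_j|\,(1-\lambda_l(k)/M)^{-1/p}$ exist and are
finite. Only finitely many are nonzero, and
$Q_j=\lim_{k\to k_j}\sum_l\beta_{lj}P_l(k)$.
\end{theorem}

Proof. We divide $a$ by $M$, so that $M=1$.

(i) For $k\in I$, the operator $1-a(k)$ is invertible exactly when
$\lambda_0(k)<1$, and this happens somewhere. By (C1), $R(k)=(1-a(k))^{-1}$ is
meromorphic near $I$, and the $k_j$ are finite in number. Each $k_j$ is a pole,
because $\|R(k)\|=1/(1-\lambda_0(k))$. Let $p$ be the largest of their orders.
Then the limits
\begin{equation}\label{C}
C_j=\lim_{k\to k_j}|k-k_j|^pR(k)\ \ge 0
\end{equation}
exist and are not all zero. (At an interior point, the two one-sided limits
differ by the factor $(-1)^p$ and are both nonnegative, so they agree.)
Multiplying (\ref{C}) by $1-a(k)$ gives $(1-a(k_j))C_j=0$, so $C_j$ has finite
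rank. By (C2), $Q_j=C_j^{1/p}$, which proves (i).

(ii) Choose disjoint intervals $I_j=I\cap[k_j-\delta,k_j+\delta]$ on which $u$
and $\phi$ are bounded and $\|R(k)\|\le|k-k_j|^{-p}/\kappa$ for some
$\kappa>0$. Elsewhere $\|a(k)\|\le\theta<1$, so the rest of $I$ contributes
$O(n^{1/p}\theta^n)\to0$ to (\ref{asym}).

On $I_j$ we substitute $k=k_j+sn^{-1/p}$, which turns $n^{1/p}dk$ into $ds$.
The range of $s$ increases to $\sigma_j$ half-lines, and on it
\begin{equation}\label{dom}
\|a(k)^n\|\le e^{-n(1-\lambda_0(k))}=e^{-n/\|R(k)\|}\le e^{-\kappa|s|^p}.
\end{equation}
Let $F(x)=e^{-1/x}$ for $x>0$, and $F(0)=0$. This function is continuous on
$[0,\infty)$, and Lemma \ref{exp} with the spectral theorem gives
\[
\|a(k)^n-F(R(k)/n)\|\le1/n .
\]
For fixed $s\ne0$, (\ref{C}) shows that
$R(k)/n=|s|^{-p}|k-k_j|^pR(k)\to|s|^{-p}C_j$. Hence
$a(k)^n\to F(|s|^{-p}C_j)$ by (C2). By (\ref{dom}) and dominated convergence,
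\[
n^{1/p}\int_{I_j}(a^nu,\phi)\,w\,dk\longrightarrow
\sigma_jw(k_j)\int_0^\infty\bigl(F(s^{-p}C_j)u(k_j),\phi(k_j)\bigr)\,ds .
\]
For every $x\ge0$ we have $\int_0^\infty F(s^{-p}x)\,ds=\Gamma(1+1/p)\,x^{1/p}$.
Applying this to the finite-rank operator $C_j$ and summing over $j$ gives
(\ref{asym}). Division gives (\ref{ratio}).

(iii) The operator $N(k)=|k-k_j|R(k)^{1/p}$ is an increasing function of
$a(k)$, so its min-max values are
$\beta_l(k)=|k-k_j|(1-\lambda_l(k))^{-1/p}$. Since $N(k)\to Q_j$, (C3) shows
that $\beta_l(k)$ tends to the $l$th eigenvalue $\beta_{lj}$ of $Q_j$. This is
nonzero exactly when $l<m=\operatorname{rank}Q_j$. Finally,
$N(k)-\sum_{l<m}\beta_l(k)P_l(k)$ has norm $\beta_m(k)\to0$, or is zero if
$m=\dim H$. QED

\medskip
{\bf Remark.} Part (iii) serves only to put (\ref{ratio}) in the form given in
\cite{CIL}. There an eigenvalue is said to have order $q$ at $k_j$ if
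$\lambda_l(k)=M-b|k-k_j|^q+\cdots$ with $b>0$, and $P_l(k_j)$ is the limiting
value of $P_l(k)$. Part (iii) shows that $p$ is the maximal order, that
$\beta_{lj}=(M/b)^{1/p}$ for the eigenvalues of that order, and that
$\beta_{lj}=0$ for all others. Thus $Q_j=\sum_l\beta_{lj}P_l(k_j)$, summed over
the eigenvalues that attain $M$ with maximal order. With $w(k)=k$, formula
(\ref{ratio}) is Theorem 2 of \cite{CIL}, including its weights proportional to
$k_jb^{-1/p}$. Continuity at the $k_j$ and a nonzero denominator are needed
there too, for the right side to have a meaning. The factors $\sigma_j$ allow
for maxima at the ends of the band.

\medskip
We now return to acoustics. If $S$ vanishes identically, there is no echo and
(\ref{Un}) is undefined, so we exclude this case.

\begin{corollary}
Let $c$ be as in Section 2, let $a=S^*S$, and let $B>0$. Then Theorem
\ref{main} applies to $a$. Let $\Phi$ and $\Psi$ have amplitudes $\phi$ and
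$\psi$ supported in $I$. Suppose that these and the amplitude $u$ of $U_0$
satisfy the conditions of part {\rm(ii)}, with $w$ as in (\ref{flux}), and that
\[
Z=\sum_j\sigma_jw(k_j)\,(Q_ju(k_j),\psi(k_j))\ne0 .
\]
Then $U_n$ is defined for large $n$, and $(U_n,\Phi)_W\to(U_\infty,\Phi)_W$,
where
\[
U_\infty(t,x)=\frac{c_0}{Z}\sum_j\sigma_jk_j^2\,e^{-ic_0k_jt}
\int_D\bigl(Q_ju(k_j)\bigr)(\eta')\,e^{ik_j\eta^-\cdot x}\,d^2\eta' .
\]
\end{corollary}

Proof. By Theorem \ref{prop}, $\mathcal A$ multiplies amplitudes by $a(k)$, and
$S(\bar k)^*S(k)$ is an analytic extension of $a$ with compact values. We have
$\lambda_0(0)=0$. If $\lambda_0$ were constant on $I$, then $S$ would vanish on
$I$, and hence identically. So Theorem \ref{main} applies.

By (\ref{asym}), the denominator in (\ref{Un}) is nonzero for large $n$, and
$(U_n,\Phi)_W$ is the quotient on the left of (\ref{ratio}). The right side of
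(\ref{ratio}) is the pairing (\ref{flux}) of $\phi$ with the amplitude
$Z^{-1}\sum_j\sigma_j\delta(k-k_j)\,Q_ju(k_j)$. Inserting this amplitude in
(\ref{wave}) gives $U_\infty$. QED

\section{Appendix: Standard Results}

\noindent{\bf (C1) Analytic Fredholm theorem} \cite[Theorem VI.14]{RS}. Let
$K(z)$ be an analytic function, with compact operators as values, on a
connected open set $O\subset\mathbb C$. If $1-K(z)$ is invertible at one point,
then it is invertible outside a set with no limit point in $O$, and its inverse
is meromorphic in $O$. (The proof is a Neumann series followed by Cramer's
rule. It does not use self-adjointness.)

\medskip
\noindent{\bf (C2) Continuity of the functional calculus.} If bounded operators
$A_n\ge0$ converge in norm to $A$, and $f$ is continuous on $[0,\infty)$, then
$f(A_n)\to f(A)$ in norm. This is clear for polynomials, and it follows in
general by uniform approximation on $[0,\sup_n\|A_n\|]$.

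\medskip
\noindent{\bf (C3) Min-max values.} For a bounded self-adjoint $A$ and
$0\le l<\dim H$, put
\[
\mu_l(A)=\inf_{\dim L=l}\ \sup_{f\perp L,\ \|f\|=1}(Af,f).
\]
The definition gives $|\mu_l(A)-\mu_l(A')|\le\|A-A'\|$. If $A\ge0$ is compact,
then diagonalizing $A$ shows that the $\mu_l(A)$ are its eigenvalues in
decreasing order, and that $\mu_l(g(A))=g(\mu_l(A))$ for every continuous
increasing function $g$ on $[0,\|A\|]$.

\end{document}
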